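\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hyp}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\Gr}{\operatorname{Gr}}
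\newcommand{\CH}{\operatorname{CH}}

\begin{document}

\title[Mukai fourfolds of genus nine]{Mukai fourfolds of genus nine over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Mukai fourfold of genus $9$ with a rational point is unirational, and Kuznetsov and Prokhorov expected it to be irrational in general. We prove that in general it is not even stably rational. There are explicit examples over every field of characteristic zero that carries a conic without points. Moreover, we determine exactly which of these fourfolds are stably rational, in terms of the Brauer classes of four nodal hyperplane sections of the Lagrangian Grassmannian. Outside one explicit class, the same criterion decides rationality. The proof uses the twisted cubics through two points to turn the fourfold into a pencil of Pfister neighbours.
\end{abstract}

\maketitle

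\section*{Introduction}

A {\it Mukai variety} is a smooth Fano variety of geometric Picard number one, coindex three and genus $g\geq 6$. Over an algebraically closed field these varieties were classified by Mukai \cite{Mu}; see also \cite{BKM}. Those of genus $9$ are the linear sections of the Lagrangian Grassmannian $\LG(3,6)\subset\p^{13}$. Over an arbitrary field $k$ of characteristic zero, their rationality was investigated by Kuznetsov and Prokhorov, in \cite{KP1} for threefolds and in \cite{KP2} for dimension $n\geq4$. By \cite[Theorem~1.2]{KP2}, a Mukai variety with $g\geq7$ and $n\geq4$ is rational as soon as it has a $k$-point, except possibly when $(g,n)=(9,4)$. In that case they prove unirationality, give a sufficient condition for rationality, and state the expectation that rationality fails in general.

Our main result, Theorem~\ref{main}, confirms this expectation and solves the stable rationality problem for these fourfolds. A fourfold $X$ of genus $9$ with a $k$-point is the base locus of a pencil of hyperplane sections of $\LG(3,6)$. Four members of the pencil are singular, each with one node. Call such a member {\it split} if the projectivized tangent cone at its node, a quadric of dimension four, contains a plane over the field of definition of the member. We show that $X$ is rational if it has a split member, and that {\it $X$ is stably rational if and only if it acquires a split member over an extension of degree $1$ or $3$}. Thus rationality is decided as well, except when a cubic extension is really needed. In that case $X$ is stably rational, and we do not know whether it is rational.

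It follows that the generic pointed fourfold is not stably rational; see Proposition~\ref{generic}. Proposition~\ref{examples} gives explicit examples over every field carrying a conic without points, so over number fields, $p$-adic fields, $\R$ and $\mathbb C(s,t)$. Over $\Q$, one of them is the closure of the variety of symmetric $3\times3$ matrices $B$ with
\[
\tr B=10,\qquad \det B=\tr B^\#,
\]
where $B^\#$ is the adjugate of $B$. Together with an elementary construction in genus $6$, Proposition~\ref{GM}, this shows that the theorem of Kuznetsov and Prokhorov extends to no further pair $(g,n)$ with $n\geq4$.

Some related results should be recalled. In \cite{KP2}, $X$ is shown to be birational to an intersection of two quadrics in $\p^6$ containing a Veronese surface, and our coordinates are those of that model. Hassett, Koll\'ar and Tschinkel \cite{HKT} proved that a smooth real intersection of two quadrics in $\p^6$ is rational exactly when its real locus is non-empty and connected. Fanelli and Mangolte \cite{FM} constructed real Mukai {\it threefolds} of genus $6$ and $9$ with disconnected real locus. The singular hyperplane sections of $\LG(3,6)$, and the conics attached to them, were studied by Iliev and Ranestad \cite{IR}. For rational orbits of hyperplanes and their relation with octonion algebras, see \cite{Ig,Pal}.

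The proof rests on Theorem~\ref{model}. A twisted cubic through two fixed general points of $\LG(3,6)$ is determined by its tangent direction at one of them. This makes $X$ birational to a quadric bundle over the pencil. The generic fibre is a Pfister neighbour, and the residues of its symbol are the Brauer classes of the four nodes. The obstruction is then a class in unramified cohomology of degree three, produced by the mechanism of Colliot-Th\'el\`ene and Ojanguren \cite{CO}; compare \cite{CS}, and \cite{Li} for recent applications over non-closed fields. In general this class appears only after a transcendental extension of $k$. On the positive side we use a theorem of Ahmad and Ohm \cite{AO}, and the stably rational surfaces of Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS}.

All fields have characteristic zero, and rationality is meant over the ground field. We write $H^i(F)$ for $H^i(F,\Z/2)$, $\hyp$ for the hyperbolic plane, and $n_A$ for the norm form of a quaternion algebra $A$.

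\section{A quadric bundle model}

Let $V$ be a symplectic $k$-vector space of dimension $6$ and let $\Sigma=\LG(3,V)\subset\p^{13}$. We recall some facts from \cite[\S2]{IR}. Two points of $\Sigma$ are {\it transversal} if the corresponding Lagrangian subspaces meet in $0$. Let $x,y\in\Sigma(k)$ be transversal. After choosing a basis of $y$, the points transversal to $x$ are identified with the space $\Sym_3$ of symmetric $3\times 3$ matrices, and $y$ is the origin. We call this {\it the chart $(x,y)$}. It is embedded by $B\mapsto(1:B:B^\#:\det B)$, with $x=(0:0:0:1)$. So a linear form on $\p^{13}$ reads
\[
\ell=e+\tr(DB)+q_C(B)+f\det B,\qquad q_C(B):=\tr(CB^\#),
\]
where $C,D$ are symmetric matrices. We often identify $\ell$ with the hyperplane section it defines.

Passing to the chart $(y,x)$, with coordinate $B^{-1}$, reverses the order of $e,D,C,f$. Replacing $y$ by another point of the chart is a translation of $B$; if $f=0$, it does not change $C$. The dual variety of $\Sigma$ is defined by the $\Sp(V)$-invariant quartic
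\begin{equation}\label{Delta}
\Delta(\ell)=(ef-\tr CD)^2+4e\det C+4f\det D-4\tr(C^\#D^\#).
\end{equation}
In particular, $\Delta$ is invariant under translations.

Suppose that $\det C\neq0$. Let $[C]\in H^2(k)\subset\Br(k)$ be the class of the quaternion algebra $A$ of the conic $C$. If $C\simeq\diag(a,b,c)$, then $A=(-ab,-ac)$ and $n_A=\langle1,ab,ac,bc\rangle$. For such a diagonal matrix,
\[
q_C=(a\,b_{22}b_{33}+b\,b_{11}b_{33}+c\,b_{11}b_{22})-a\,b_{23}^2-b\,b_{13}^2-c\,b_{12}^2,
\]
where $B=(b_{ij})$. The ternary form in brackets is isotropic of determinant $abc$ modulo squares. Hence
\begin{equation}\label{qC}
q_C\simeq\hyp\perp\langle-\det C\rangle\, n_A .
\end{equation}
Thus $q_C$ has trivial discriminant and Clifford invariant $[C]$, and so do all its non-zero multiples. It is hyperbolic if and only if $[C]=0$.

For a pencil of hyperplanes $\Lambda$, let $X_\Lambda\subset\Sigma$ be its base scheme. If $X_\Lambda$ is a smooth fourfold, it is geometrically integral and the hyperplanes containing it are exactly those of $\Lambda$.

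\begin{Lemma}\label{pencil}
$X=X_\Lambda$ is a smooth fourfold if and only if $\Delta|_\Lambda$ has four distinct roots over $\bar k$. In this case:
\begin{itemize}
\item[(i)] each singular member of $\Lambda$ has a unique singular point, which is an ordinary double point and does not lie on $X$;
\item[(ii)] for any $u\in\Sigma$, the general point of $X$ is transversal to $u$;
\item[(iii)] in a chart $(x,y)$ with $x\in X$, no non-zero form $\tr(DB)$ vanishes on $X$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume $k=\bar k$. Let $\ell$ be singular at $u$ and take a chart with origin $u$. Then $e=0$ and $D=0$, and by \eqref{Delta} the differential of $\Delta$ at $\ell$ is
\begin{equation}\label{dDelta}
d\Delta=4\det C\cdot de .
\end{equation}
If $X$ is not smooth of dimension four at $u\in X$, then some $\ell\in\Lambda$ is singular at $u$, and $e$ vanishes on $\Lambda$. So $\Delta|_\Lambda$ vanishes to order at least two at $\ell$.

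Conversely, let $X$ be a smooth fourfold. No member of $\Lambda$ is singular at a point of $X$, so all members have isolated singularities. Let $\ell\in\Lambda$ be singular at the origin $u$. If $\det C=0$, the conic $C$ contains a line, and we may assume $C_{22}=C_{23}=C_{33}=0$. Then $q_C$ does not involve $b_{11}$, and $\ell$ is singular along the $b_{11}$-axis, which is impossible. So $\det C\neq0$ and $u$ is an ordinary double point. By \eqref{dDelta}, the tangent hyperplane to the dual variety at $\ell$ consists of the forms vanishing at $u$. Hence $u$ is unique. Since $u\notin X$, the root $\ell$ of $\Delta|_\Lambda$ is simple.

For (ii), the points not transversal to $u$ form the hyperplane section $\det B$ in a chart with origin $u$. It has $C=0$, so it is not in $\Lambda$ by the above. For (iii), the form $\tr(DB)$ is singular at $x$, so it is not in $\Lambda$ either.
\end{proof}

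\begin{Lemma}\label{descent}
A Mukai fourfold $X$ of genus $9$ with $X(k)\neq\emptyset$ is isomorphic to $X_\Lambda$ for a pencil $\Lambda$ defined over $k$. The pencil is unique up to the action of $\PSp(V)(k)$.
\end{Lemma}

\begin{proof}
By Mukai's theorem there is an embedding $\iota:X_{\bar k}\to\Sigma_{\bar k}$ as a linear section. Any two such embeddings differ by an element of $\PSp(V)(\bar k)$; see \cite[Proposition~4]{DM}. This element is unique. Indeed, an element fixing $X_{\bar k}$ pointwise fixes two transversal points $x,y\in X_{\bar k}$, so it acts linearly on the chart $(x,y)$, and then trivially by Lemma~\ref{pencil}(iii).

Comparing $\iota$ with its Galois conjugates therefore gives a cocycle in $\PSp(V)(\bar k)$, and $\iota$ descends to an embedding of $X$ into the corresponding twist $\Sigma'$ of $\Sigma$. The cocycle defines a central simple algebra of degree $6$ with symplectic involution \cite[\S29]{KMRT}, and $\Sigma'$ parametrizes its isotropic right ideals of reduced dimension $3$. As $\Sigma'(k)\neq\emptyset$, the index of the algebra divides $3$. Its exponent divides $2$. So the algebra is split and the cocycle is trivial, which gives $\Lambda$. The uniqueness of $\Lambda$ follows from the first paragraph.
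\end{proof}

\begin{Definition}\label{nodal}
Let $X=X_\Lambda$ be a smooth fourfold, and let $Z\subset\Lambda\simeq\p^1$ be the \'etale subscheme of degree $4$ defined by $\Delta$. A {\it nodal member} is a closed point $p\in Z$. The node of the corresponding hyperplane section is defined over $k(p)$, and its tangent cone is given by a form $q_C$. We set
\[
\alpha_p=[C]\in H^2(k(p)),
\]
and we say that $p$ is {\it split} if $\alpha_p=0$.
\end{Definition}

By \eqref{qC}, $\alpha_p$ is the Clifford invariant of the tangent cone, so it does not depend on the chart. It vanishes exactly when the projectivized tangent cone contains a plane defined over $k(p)$. These data commute with extensions of $k$.

We need two results from Galois cohomology. For $F=k(\p^1)$, the sequence of residues and corestrictions
\begin{equation}\label{Faddeev}
0\to H^3(k)\to H^3(F)\xrightarrow{\ (\partial_p)\ }\bigoplus_{p\in\p^1}H^2(k(p))\xrightarrow{\ \sum\cor\ }H^2(k)\to0
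\end{equation}
is exact \cite[\S9]{GMS}. Next, let $F$ be any field, $A$ a quaternion algebra over $F$ and $\delta\in F^*$. Denote by $Q(A,\delta)$ the affine quadric $n_A(z)=\delta$. The form $n_A\perp\langle-\delta\rangle$ is a Pfister neighbour, so Arason's theorem \cite{Ar} gives
\begin{equation}\label{Arason}
\ker\bigl(H^3(F)\to H^3(F(Q(A,\delta)))\bigr)=\{0,\ [A]\cup(\delta)\}.
\end{equation}
The following lemma is a special case of the results of \cite{AO}. We include the short proof.

\begin{Lemma}[\cite{AO}]\label{AO}
The birational class of $Q(A,\delta)$ over $F$ depends only on $[A]\cup(\delta)\in H^3(F)$.
\end{Lemma}

\begin{proof}
Write $A=(a,b)$, $c=\delta$, and let $N$ be the norm of $K=F[T]/(T^2-a)$. The quadric is $N(z_1)-bN(z_2)-c=0$. This is an affine chart of the variety of isotropic lines of the hermitian form $\langle1,-b,-c\rangle$ over $K/F$. That variety depends only on $a$ and on the similarity class of the quadratic form $\langle1,-b,-c\rangle$, that is, on $a$ and on the algebra $(b,c)$.

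So the birational class is unchanged if either $(a,b)$ or $(b,c)$ is replaced by a pair defining the same quaternion algebra. In particular it is symmetric in $a,b,c$, and such a replacement is allowed in any two of the three slots. Triples with the same symbol define isometric Pfister forms \cite[\S33]{KMRT}. By the chain equivalence theorem \cite[Theorem~X.1.12]{Lam}, they are connected by a sequence of such replacements.
\end{proof}

\begin{Theorem}\label{model}
Let $X=X_\Lambda$ be a smooth fourfold with $X(k)\neq\emptyset$, and let $F=k(\Lambda)$. There are a quaternion algebra $A$ over $F$ and an element $\delta\in F^*$ such that, for $\xi=[A]\cup(\delta)$:
\begin{itemize}
\item[(i)] $k(X)$ is $k$-isomorphic to the function field of $Q(A,\delta)$;
\item[(ii)] $\partial_p\xi=\alpha_p$ for $p\in Z$, and $\partial_p\xi=0$ for $p\notin Z$;
\item[(iii)] $\xi(t_0)=0$ in $H^3(k)$ for some $k$-point $t_0$ of $\Lambda\setminus Z$.
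\end{itemize}
In particular, $\sum_{p\in Z}\cor\alpha_p=0$.
\end{Theorem}

\begin{proof}
The last assertion follows from (ii) and \eqref{Faddeev}. We prove the others in four steps.
\vskip4pt

\noindent{\it Step} I. The choice of a chart.

By \cite[Theorem~1.2]{KP2}, $X$ is unirational, so $X(k)$ is dense. Using Lemma~\ref{pencil}(ii), choose $x\in X(k)$ transversal to the four nodes, and then $y\in X(k)$ transversal to $x$. In the chart $(x,y)$ every member of $\Lambda$ has $e=f=0$. Write
\[
\ell_t=\ell_0+t\ell_1=l_t+q_t,\qquad l_t(B)=\tr(D_tB),\quad q_t=q_{C_t}.
\]
As $X$ is smooth at $y$, we have $D\neq0$ for every member.

For $p\in Z$, the node of $\ell_p$ lies in the chart. Translating it to the origin turns $\ell_p$ into $q_{C_p}$. Hence
\begin{equation}\label{nodes}
\det C_p\neq0\quad\text{and}\quad\alpha_p=[C_p]\qquad\text{for }p\in Z.
\end{equation}
In particular $\det C_t\neq0$ in $F$. Let $A$ be the quaternion algebra of $C_t$ over $F$, and let $\delta=\Delta(\ell_t)$.
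\vskip4pt

\noindent{\it Step} II. The twisted cubics through $x$ and $y$.

For general $B$, the curve $\lambda\mapsto\lambda B$ is a twisted cubic in $\Sigma$. It passes through $x$ and $y$, and its tangent direction at $y$ is $[B]$. On it, $\ell_t$ restricts to $\lambda l_t(B)+\lambda^2q_t(B)$. So the cubics lying in a member $\ell_t$ are parametrized by
\[
Y=\{(t,[B])\in\A^1\times\p^5:\ l_t(B)=q_t(B)=0\}.
\]
Cutting such a cubic with $\ell_1$ gives one further point of $X$. Precisely, the maps
\[
B\mapsto\Bigl(-\frac{l_0(B)}{l_1(B)},\,[B]\Bigr),\qquad (t,[B])\mapsto-\frac{l_1(B)}{q_1(B)}\,B
\]
are mutually inverse isomorphisms between the open set $l_1\neq0$ of $X\cap\Sym_3$ and the open set $l_1q_1\neq0$ of $Y$. By Lemma~\ref{pencil}(iii), the first set is non-empty and $t$ is not constant on it. Thus the generic fibre of $t:X\dashrightarrow\A^1$ is a non-empty open subset of the quadric over $F$ defined by $\varphi=q_t|_{\ker l_t}$.
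\vskip4pt

\noindent{\it Step} III. The generic fibre.

We work over $F$, and put $d=\det C_t$. As $q_t$ is non-degenerate, there are $B_0$ and $\gamma$ with $\ell_t(B+B_0)=q_t(B)+\gamma$. The invariance of $\Delta$ under translations and \eqref{Delta} give $\delta=4\gamma d$. So the form $\Phi(B,s)=q_t(B)+s\,l_t(B)$ in seven variables is isometric to $q_t\perp\langle d\delta\rangle$.

On the other hand, the vector $(0,1)$ is isotropic for $\Phi$, and its orthogonal is defined by $l_t(B)=0$. Hence $\Phi\simeq\hyp\perp\varphi$. From \eqref{qC} and Witt cancellation we get
\[
\varphi\simeq\langle-d\rangle\bigl(n_A\perp\langle-\delta\rangle\bigr).
\]
This proves (i).

Now take a $k$-point of the open set of Step II whose value $t_0$ satisfies $\det C_{t_0}\cdot\Delta(\ell_{t_0})\neq0$. The same computation applies over $k$ at $t=t_0$, and there $\varphi$ is isotropic. So $\xi(t_0)=[C_{t_0}]\cup(\Delta(\ell_{t_0}))=0$, which is (iii).
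\vskip4pt

\noindent{\it Step} IV. The residues.

Rescaling $\ell_t$ changes neither $[A]$ nor the square class of $\delta$. So the point at infinity may be treated like any other. If $p\in Z$, then $[A]$ is unramified at $p$ and $\delta$ has a simple zero there. By \eqref{nodes}, $\partial_p\xi=\alpha_p$.

If $p\notin Z$, then $\delta(p)\neq0$ and $\partial_p\xi=\partial_p[A]\cup(\delta(p))$. This vanishes when $\det C_p\neq0$. Otherwise, after a change of basis, $C_p=\diag(a,b,0)$ over $k(p)$. With $D=D_p$, formula \eqref{Delta} gives
\[
\delta(p)=(aD_{11}-bD_{22})^2+4ab\,D_{12}^2 .
\]
If $ab=0$, this is a square and we are done. If $ab\neq0$, diagonalizing $C_t$ over the local ring at $p$ shows that $\partial_p[A]$ is a multiple of $(-ab)$. The displayed formula shows that $\delta(p)$ is a norm from $k(p)[\sqrt{-ab}]$. So $\partial_p\xi=0$ in this case too.
\end{proof}

\section{Rationality and stable rationality}

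For a function field $K/k$, let $H^3_{\rm nr}(K/k)\subset H^3(K)$ be the group of classes with zero residue at every discrete valuation of $K$ trivial on $k$. For a smooth projective variety $X$, each of the following properties implies the next (see \cite[Lemme~1.5]{CP} and \cite[Theorem~2.11]{Me}): $X$ is stably rational; $X$ is retract rational; $X$ is universally $\CH_0$-trivial; the map $H^3(k')\to H^3_{\rm nr}(k'(X)/k')$ is bijective for every field extension $k'/k$.

\begin{Theorem}\label{main}
Let $X$ be a Mukai fourfold of genus $9$ over $k$, with $X(k)\neq\emptyset$.
\begin{enumerate}
\item[(i)] If some nodal member is split, then $X$ is rational.
\item[(ii)] Suppose that no nodal member is split, but that there is a nodal member $p$ such that $k(p)$ is a non-normal cubic extension of $k$ and $\alpha_p$ vanishes over its Galois closure. Then $X$ is stably rational.
\item[(iii)] In all other cases there is a field extension $k'/k$ such that $H^3(k')\to H^3_{\rm nr}(k'(X)/k')$ is not surjective. In particular, $X$ is not stably rational.
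\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{criterion}
For $X$ as above, the following are equivalent: $X$ is stably rational; $X$ is retract rational; $X$ is universally $\CH_0$-trivial; $X$ has a split nodal member over some extension of degree $1$ or $3$. If no nodal member has a non-normal cubic residue field, these conditions are also equivalent to the rationality of $X$.
\end{Corollary}

\begin{proof}[Proof of Theorem~{\rm\ref{main}} and Corollary~{\rm\ref{criterion}}]
By Lemma~\ref{descent} we may write $X=X_\Lambda$. We keep the notation $\xi$, $t_0$ of Theorem~\ref{model}, and begin with two remarks.

First, let $t$ be a coordinate on $\Lambda$ which is finite at $t_0$. Let $A_0$ be a quaternion algebra over $k$, and let $P\in k[t]$ satisfy $P(t_0)=1$. Suppose that $[A_0]\cup(P)$ has the same residues as $\xi$. By \eqref{Faddeev} the difference of the two classes is constant, and it vanishes at $t_0$. So they are equal, and Lemma~\ref{AO} shows that
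\begin{equation}\label{chatelet}
X\ \text{is birational to the hypersurface}\ \ n_{A_0}(z)=P(t)\ \text{ in }\A^5_k .
\end{equation}

Second, suppose that no nodal member is split over $k$. We claim that one becomes split over a cubic extension $k_1$ exactly in the situation of (ii). Let $p_1$ be a split member over $k_1$, lying over $p\in Z$. The field $k_1(p_1)$ is a factor of $k(p)\otimes_kk_1$. Its degree over $k(p)$ is even, because $\alpha_p$ has order two. So this degree is $2$, and the remaining factor is $k(p)$. Then $k_1$ embeds in $k(p)$, which has degree at most $4$. Hence $k(p)\simeq k_1$ is a non-normal cubic field, and $k_1(p_1)$ is its Galois closure. Conversely, in the situation of (ii) take $k_1=k(p)$. The claim is proved, and it shows that the corollary follows from the theorem.
\vskip4pt

\noindent{\it Case} I. Some nodal member $p$ is split.

If $p$ has degree $3$, the remaining member has degree $1$ and is split too, since $\sum\cor\alpha_p=0$. So there are three subcases.
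\vskip4pt

\noindent{\it Subcase} (a): $\deg p=1$. Let $u\in\Sigma(k)$ be the node of $p$. Choose $x\in X(k)$ transversal to $u$. In the chart $(x,u)$, the pencil is spanned by
\[
q_C\qquad\text{and}\qquad \ell'=e+\tr(DB)+q_{C'}(B).
\]
Here $\det C\neq0$, and $e\neq0$ because $u\notin X$. The matrices $C,C'$ are linearly independent, because $X$ is smooth at $x$. As the conic $C$ has a $k$-point, we may assume $C_{11}=0$.

A symmetric matrix with $b_{11}\neq0$ can be written uniquely as
\[
B=\mu\,vv^{T}+\diag(0,M),\qquad \mu\neq0,\quad v=(1,v_2,v_3)^T,\quad M\in\Sym_2 .
\]
Equivalently, $B=h\diag(\mu,M)h^T$, where $h$ is the identity matrix with its first column replaced by $v$. Thus $B^\#=(h^{-1})^T\diag(\det M,\mu M^\#)h^{-1}$ and
\[
q_C(B)=C_{11}\det M+\mu\tr(C_vM^\#),
\]
where $C_v$ is the Gram matrix of $C$ on the basis $(-v_2,1,0)$, $(-v_3,0,1)$ of $v^\perp$. The same formula holds for $C'$.

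Since $C$ is non-degenerate, $C_v\neq0$. So $T=\{(v,M):\tr(C_vM^\#)=0\}$ is a vector bundle of rank two over $\A^2$. The part of $X$ where $b_{11}\neq0$ is defined in $\mathbb G_m\times T$ by $\ell'=g_0+\mu g_1=0$, where
\[
g_0=e+\tr(D\diag(0,M))+C'_{11}\det M,\qquad g_1=v^TDv+\tr(C'_vM^\#).
\]
The function $g_0$ is not zero on $T$, as $e\neq0$. If $g_1$ were zero on $T$, then $C'_v$ would be a multiple of $C_v$ for every $v$. The rational function $C'/C$ on $\p^2$ would be constant on a general line, hence constant, a contradiction. So $\mu=-g_0/g_1$ identifies a dense open subset of $T$ with an open subset of $X$. Thus $X$ is rational.
\vskip4pt

\noindent{\it Subcase} (b): $\deg p=2$. Put $Z'=Z\setminus\{p\}$; the corestrictions of its classes add up to zero. We claim that these classes come from a single quaternion algebra $A_0$ over $k$. This is clear if $Z'$ consists of two $k$-points. If $Z'$ is a point of degree two, it is Albert's theorem: a quaternion algebra over a quadratic extension whose corestriction is trivial descends to a quaternion algebra over $k$ \cite[(2.22), (3.1)]{KMRT}.

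Choose $t$ finite on $Z$ and at $t_0$. Let $P$ be the quadratic polynomial defining $Z'$, with $P(t_0)=1$. By \eqref{chatelet}, $X$ is birational to the smooth quadric $n_{A_0}(z)=P(t)$. This has the $k$-point $(z,t)=(1,t_0)$, so it is rational.
\vskip4pt

\noindent{\it Subcase} (c): $\deg p=4$. Now $\xi$ has no residues. So \eqref{chatelet} applies with $A_0$ split and $P=1$, and $X$ is rational.
\vskip4pt

\noindent{\it Case} II. The assumptions of (ii) hold.

Let $E=k(p)$ and let $\tilde E$ be its Galois closure. Choose $t$ so that the other nodal member, which has degree one, is $\infty$. Let $P$ be the cubic polynomial defining $p$, with $P(t_0)=1$, and let $a$ be its discriminant.

Over $E$ there are three nodal members. Two have degree one and classes $\alpha_\infty|_E$ and $\alpha_p$. The third has residue field $\tilde E$ and is split. Applying Theorem~\ref{model} to $X_E$, we get $\alpha_p=\alpha_\infty|_E$. So $\alpha_\infty$ vanishes over $\tilde E$. As $[\tilde E:k(\sqrt a)]=3$, it vanishes over $k(\sqrt a)$. Hence $\alpha_\infty=(a,b)$ for some $b\in k^*$.

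The class $(a,b)\cup(P)$ now has the same residues as $\xi$. By \eqref{chatelet}, $X$ is birational to
\[
N(z_1)-bN(z_2)=P(t),
\]
where $N$ is the norm of $k(\sqrt a)/k$. Substitute $z_2=wz_1$, with $w=w_1+w_2\sqrt a$. Then $k(X)$ becomes the function field of the surface
\[
y_1^2-ay_2^2=\frac{P(t)}{1-b(w_1^2-aw_2^2)}
\]
over $k(w_1,w_2)$. The right-hand side is an irreducible cubic in $t$, whose discriminant is $a$ up to a square. Such a surface is stably rational over its ground field, by \cite[Th\'eor\`eme~1]{BCSS}. Therefore $X$ is stably rational over $k$.
\vskip4pt

\noindent{\it Case} III. Neither (i) nor (ii) applies.
\vskip4pt

\noindent{\it Claim}: After a field extension, no nodal member is split, and $Z=Z_1\sqcup Z_2$ with $\deg Z_1=\deg Z_2=2$ and $\sum_{p\in Z_1}\cor\alpha_p=0$.
\vskip4pt

We extend $k$ three times. Pass first to the fixed field of a Sylow $2$-subgroup of the Galois group of $Z$. This extension has degree $1$ or $3$, so by the second remark above no member becomes split.

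If $Z$ is now reducible, it is a disjoint union of two subschemes of degree two. If $Z=\Spec L$ with $L$ a field, then $L$ has a quadratic subfield $k_2$, and we pass to $k_2$. As $L\otimes_kk_2\simeq L\times L$ as an $L$-algebra, we get two members of degree two, and neither is split. So we may assume $Z=Z_1\sqcup Z_2$ with $\deg Z_i=2$. By Theorem~\ref{model},
\[
\beta:=\sum_{p\in Z_1}\cor\alpha_p=\sum_{p\in Z_2}\cor\alpha_p\in H^2(k).
\]

Finally, let $k'$ be the function field of a Severi--Brauer variety of class $\beta$. Then $\beta$ vanishes over $k'$, and each $p\in Z$ remains a single closed point. By Amitsur's theorem \cite[Theorem~5.4.1]{GS}, the kernel of $\Br(k(p))\to\Br(k'(p))$ is generated by $\beta|_{k(p)}$. Suppose $p\in Z_i$. If $Z_i=\{p,p'\}$, then $\beta=\alpha_p+\alpha_{p'}$. If $Z_i=\{p\}$, then $\beta|_{k(p)}=\alpha_p+\bar\alpha_p$, where the bar denotes conjugation over $k$. In both cases the second summand is non-zero, so $\alpha_p\neq\beta|_{k(p)}$. Hence $\alpha_p$ survives over $k'$, and the Claim is proved.
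\vskip4pt

Replace $k$ by the field of the Claim. By \eqref{Faddeev}, there is $\eta\in H^3(F)$ with residue $\alpha_p$ at each $p\in Z_1$ and no other residues. Then $\eta+\xi$ is ramified only along $Z_2$. By Theorem~\ref{model}(i) and \eqref{Arason}, the classes $\eta$ and $\eta+\xi$ have the same image $\theta\in H^3(k(X))$.

Let $\nu$ be a discrete valuation of $k(X)$, trivial on $k$. If $\nu$ is trivial on $F$, then $\theta$ is unramified at $\nu$. Otherwise $\nu$ lies over a closed point of $\Lambda$. One of $\eta$ and $\eta+\xi$ is unramified at that point, so again $\theta$ is unramified at $\nu$. Thus $\theta\in H^3_{\rm nr}(k(X)/k)$.

If $\theta$ came from $\gamma\in H^3(k)$, then \eqref{Arason} would give $\eta+\gamma=0$ or $\eta+\gamma=\xi$. The first equality contradicts the residues along $Z_1$, and the second contradicts those along $Z_2$. This proves (iii).
\end{proof}

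We now show that the last case of the theorem is the general one.

\begin{Proposition}\label{generic}
Let $k_0$ be a field and $x\in\Sigma(k_0)$. Let $\Lambda$ be the generic pencil of hyperplanes through $x$, defined over the function field $k$ of the Grassmannian of such pencils. Then $X_\Lambda$ is a Mukai fourfold with a $k$-point, and it is not stably rational.
\end{Proposition}

\begin{proof}
In a chart $(x,y)$, the hyperplanes through $x$ form the space $\p^{12}=\{f=0\}$. The locus $\Delta=\det C=0$ has codimension two in it, so $\Lambda$ misses this locus. The hypersurface $\mathcal D=\{\Delta=0,\ \det C\neq0\}$ is smooth, because $\partial\Delta/\partial e=4\det C$ on $\p^{12}$. So $\Lambda$ meets it in four distinct points, and $X_\Lambda$ is smooth by Lemma~\ref{pencil}.

The points of $\mathcal D$ are the forms $q_C(B-B_0)$, so $\mathcal D$ is the product of $\Sym_3$ with the space of smooth conics. The pairs consisting of a point of $\mathcal D$ and a pencil containing it form a Zariski locally trivial $\p^{11}$-bundle over $\mathcal D$. Hence $Z$ is a single point $p$ of degree four, and $k(p)$ is purely transcendental over the function field of the space of conics. The class $\alpha_p$ is that of the generic conic, so it is not zero. Theorem~\ref{main}(iii) applies.
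\end{proof}

For explicit examples, fix an invertible diagonal $3\times3$ matrix $N$ over $k$. Let
\[
\sigma_1=\tr(N^{-1}B),\qquad\sigma_2=\frac{q_N(B)}{\det N},\qquad\sigma_3=\frac{\det B}{\det N}
\]
be the elementary symmetric functions of the eigenvalues of $N^{-1}B$. These are linear forms on $\p^{13}$. If $\ell=e+d\sigma_1+c\sigma_2+\sigma_3$ and $\pi(s)=\ell(sN)$, then
\begin{equation}\label{Taylor}
\ell(B+sN)=\pi(s)+\tfrac13\pi'(s)\,\sigma_1+\tfrac16\pi''(s)\,\sigma_2+\sigma_3 .
\end{equation}
So a root $s$ of $\pi$ of multiplicity exactly two gives a node $sN$ of $\ell$, with class $[N]$. In the opposite chart one sees that $e+\sigma_1$ has a node at $(0:0:0:1)$, with class $[N^{-1}]=[N]$.

\begin{Proposition}\label{examples}
The equations $\sigma_3=\sigma_2$ and $\sigma_1=10$ define in $\Sigma$ a Mukai fourfold $X_N$ with a $k$-point. If the conic $N$ has a $k$-point, then $X_N$ is rational. Otherwise $X_N$ is not stably rational.
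\end{Proposition}

\begin{proof}
Put $\ell_t=\sigma_3-\sigma_2+t(\sigma_1-10)$. From \eqref{Delta},
\[
\Delta(\ell_t)=\frac{t(t+8)(4t+5)}{(\det N)^2}.
\]
So $Z=\{0,-8,-\frac54,\infty\}$, and $X_N$ is smooth by Lemma~\ref{pencil}. It contains the point $B=N\diag(10,0,0)$. For the three finite points of $Z$, the polynomial $\pi(s)=s^3-3s^2+t(3s-10)$ equals
\[
s^2(s-3),\qquad(s-4)^2(s+5),\qquad(s-\tfrac52)^2(s+2).
\]
By \eqref{Taylor} and the remarks following it, all four nodal members have class $[N]$. We conclude by Theorem~\ref{main}.
\end{proof}

For $k=\R$ and $N=I$, the obstruction can be checked by hand. The characteristic polynomial of a real point $B$ is $s^3-10s^2+us-u$, with discriminant $-u(u-32)(4u-125)$. As $B$ is symmetric, its roots are real, so $u\leq0$ or $\frac{125}4\leq u\leq32$. Since $\tr B^2=100-2u$, the second range defines a compact open subset of $X_N(\R)$. It contains $\diag(4,4,2)$ but not $\diag(10,0,0)$. So $X_N(\R)$ is disconnected.

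\begin{Example}
Case (ii) of Theorem~\ref{main} does occur. Take $k=\Q$, $N=I$, and the fourfold defined by $\tr B=0$ and $\det B=-6$. It contains $\diag(1,2,-3)$. Here $\Delta(\sigma_3+6+t\sigma_1)=4(t^3+9)$, so $Z=\Spec(\Q\times\Q(\sqrt[3]{3}))$. By \eqref{Taylor}, both members have class $(-1,-1)$. This class is non-zero over both fields and vanishes over $\Q(\sqrt{-3})$. So the fourfold is stably rational. Whether it is rational is left open.
\end{Example}

Apart from $(9,4)$, the pairs $(g,n)$ with $n\geq4$ not covered by the rationality theorem of \cite{KP2} are $(6,4)$, $(6,5)$ and $(6,6)$. For these, an elementary argument shows that a rational point does not suffice either; compare \cite{FM} for $n=3$.

\begin{Proposition}\label{GM}
For $n=4,5,6$ there is a real Mukai variety of genus $6$ and dimension $n$ whose real locus is non-empty and disconnected. It is therefore not stably rational.
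\end{Proposition}

\begin{proof}
Let $G=\Gr(2,5)$, with Pl\"ucker coordinates $p_{ij}$. Let $r$ be the sum of the squares of the eight coordinates other than $p_{12}$ and $p_{34}$, and put $q=p_{12}^2+p_{34}^2-2r$. At a real point of $G$ with $p_{12}^2=p_{34}^2$, the relation $p_{12}p_{34}=p_{13}p_{24}-p_{14}p_{23}$ gives $p_{12}^2+p_{34}^2\leq r$. Hence $q<0$ there. Also, $q$ changes sign on each of the lines $e_1\wedge\langle e_2,e_5\rangle$ and $e_3\wedge\langle e_4,e_5\rangle$. Both lines lie in the smooth hyperplane section $G'$ of $G$ given by $p_{13}+p_{24}=0$.

These sign conditions are open, so they hold for a general real quadric $q'$ close to $q$. Then $G'\cap\{q'=0\}$, $G\cap\{q'=0\}$ and the double cover $w^2=q'$ of $G$ are Mukai varieties of genus $6$, of dimensions $4$, $5$ and $6$. On each of their real loci, $p_{12}^2-p_{34}^2$ does not vanish. It takes both signs, at the zeros of $q'$ on the two lines.
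\end{proof}

\end{document}
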